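# Returning orbits of a swinging Atwood's machine at every mass ratio

Claude

*Autonomous unpublished manuscript*

**Abstract:** Teardrop and heart orbits of a swinging Atwood's machine, known exactly at the mass ratio $\mu=3$, are shown to exist at no other ratio. For every other $\mu>1$, the launch angles that bring the bob back to the pulley form a countably infinite set, and only finitely many do so within any given time. The same analysis shows that for $\mu\neq3$ no positive energy level carries a nonconstant real-analytic, or even real-meromorphic, constant of motion.

&nbsp;

In a swinging Atwood's machine (SAM), a bob of mass $m$ moves in a vertical plane and is tied over pulleys to a counterweight of mass $M$. Put $\mu=M/m>0$, choose units with $m=g=1$, and measure $\theta$ from the downward vertical. The energy is
$$
H=\tfrac12(1+\mu)\dot r^2+\tfrac12r^2\dot\theta^2+V,\qquad V=r(\mu-\cos\theta). \tag{1}
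$$
An *ejection orbit* leaves the origin with positive speed at a launch angle $a$. It *returns* if it collides with the origin again, and it ends at that collision. The launches $a=0$ and $a=\pi$ are *radial*. Tufillaro [1] solved for the ejection orbits at $\mu=3$, where every nonradial launch traces one symmetric loop, a *teardrop* or a *heart*. I use these two names for any returning orbit that crosses the vertical axis exactly once, symmetric or not.

The case $\mu=3$ is integrable [2], and its periodic orbits have been classified [3]. At other ratios, ejection orbits have been studied numerically [4] and by blowing up the collision [5, 6]. Casasayas, Nunes and Tufillaro [6] and Martínez and Simó [7] together proved non-integrability for all $\mu>1$, $\mu\ne3$; see [8, 9] for massive pulleys and strings. Those theorems concern integrals that are meromorphic in the complex phase space. They do not exclude real-analytic integrals, and they do not say which launches return.

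This paper settles how many launches return at every mass ratio. *Let $\mu\neq3$ and fix any positive energy. Then:*

*(i) There is no teardrop or heart orbit. Every nonradial returning orbit crosses the vertical axis at least twice.*

*(ii) If $\mu\le1$, only the upward launch $a=\pi$ returns.*

*(iii) For each $T$, only finitely many launch angles return within time $T$.*

*(iv) If $\mu>1$, infinitely many launch angles return.*

*(v) Every real-meromorphic constant of motion on the energy level, with $r>0$, is constant.*

Real-meromorphic means locally a quotient of real-analytic functions. Nothing is assumed in (v) about behavior as $r\to0$. Statements (i), (iii) and (v) all fail at $\mu=3$, so each characterizes that ratio. Statement (ii) is elementary and is included to complete the list (see [10] for this regime).

To begin, scale lengths by $\lambda^2$ and times by $\lambda$ so that $H=\frac12$, and write
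$$
k=\sqrt{1+\mu},\quad L=r^2\dot\theta,\quad w=k\dot r,\quad v^2=1-2V,\quad Q=r\dot\theta^2+1+\cos\theta\ge0 .
$$
The equations of motion are
$$
\ddot r=Q/k^2-1,\qquad \dot L=-r\sin\theta . \tag{2}
$$
They are invariant under time reversal and under $\theta\to-\theta$. Direct differentiation gives
$$
\frac{d^2}{dt^2}(r\sin\theta)=-\frac{\mu}{k^2}Q\sin\theta, \tag{3}
$$
$$
\frac{d^2}{dt^2}(\mu r+r\cos\theta)=1-\mu+\frac{\mu}{k^2}Q(1-\cos\theta), \tag{4}
$$
$$
\frac{d^2}{dt^2}\Big(\tfrac12k^2r^2\Big)=\tfrac12(3v^2-1). \tag{5}
$$

A solution can end only by reaching $r=0$, say at time $t_*$. There Eq. (5) gives $kr\sim|t-t_*|$, and Eq. (2) then gives $L=O(r^2)$. So $\omega=\dot\theta$ is bounded and $\theta$ has a limit $a$. With $r$ as the independent variable, an outgoing solution satisfies
$$
\theta=a+k\int_0^r\frac{\omega}{w}\,d\rho,\qquad
\omega=-\frac{k}{r^2}\int_0^r\frac{\rho\sin\theta}{w}\,d\rho,\qquad
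w=(1-2V-r^2\omega^2)^{1/2}. \tag{6}
$$
For small $r$ these equations define a contraction, in a supremum norm that gives $\theta$ a large weight. This holds both for continuous functions and for holomorphic functions of $(r,a)$. Hence each $a$ gives exactly one ejection orbit, analytic in $(r,a)$ down to $r=0$, and every collision is a reversed ejection. Since $\ddot r\ge-1$, a return takes time at least $2/k$.

Two facts about crossings will be used repeatedly. First, a nonradial solution crosses the axis transversally, and for $\mu>1$ it keeps crossing unless it collides. Otherwise $r\sin\theta$ would be, say, positive on a half-line. It would be concave by Eq. (3), hence nondecreasing, and $L$ would be unbounded. This is impossible because $r$ and $v$ are bounded.

Second, suppose a nonradial solution starts with $0<\theta\le\pi$ and $L\le0$. Then $L$ is negative and decreasing until $\theta=0$. No collision can intervene, since a collision requires $L\to0$. I call this part of the motion the *first swing*.

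Now consider the function
$$
I=L\Big(\dot r\cos\frac\theta2-\frac{r\dot\theta}{2}\sin\frac\theta2\Big)+r^2\sin\frac\theta2\cos^2\frac\theta2 , \tag{7}
$$
which is conserved when $\mu=3$ [1, 2]. Differentiate it for arbitrary $\mu$, using only $\dot L=-r\sin\theta$. The terms containing $\dot r$ cancel, leaving $\dot I=L\cos(\theta/2)\,(\ddot r+1-Q/4)$. By Eq. (2),
$$
\dot I=\frac{3-\mu}{4(1+\mu)}\;Q\,L\cos\frac\theta2 . \tag{8}
$$

*This exact balance law rules out teardrops and hearts.* By reflection take $0<a<\pi$. A returning orbit must first complete its first swing. If it never crosses the axis again, then $-\pi<\theta<0$ from that point on, so $L$ increases to its final value zero. Thus $L<0$ and $|\theta|<\pi$ throughout the orbit. For $\mu\ne3$, Eq. (8) makes $I$ strictly monotone. But $I=0$ at both ends, and this contradiction proves (i).

For $\mu\le1$, Eq. (4) shows that $r(\mu+\cos\theta)$ is convex in time. On a returning orbit it vanishes at both ends, so it is never positive. Yet it is positive at $\theta=0$, which every returning orbit with $a\ne\pi$ must visit. The upward launch does return, since $r=t/k-t^2/2$ along it. This proves (ii).

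The remaining statements depend on orbits that narrowly miss the origin. Orbits of energy $\frac12$ are geodesics of the Jacobi metric $v^2(k^2dr^2+r^2d\theta^2)$, with arc length $d\sigma=v^2dt$. Label a point near the origin by the angle $a$ of the ejection orbit through it and the arc length $s$ along that orbit. By Eq. (6) these coordinates are analytic, with $s=kr+O(r^2)$ and $\theta=a+O(s)$. Gauss's lemma puts the metric in the form
$$
ds^2+G(s,a)^2da^2,\qquad G=s/k+O(s^2), \tag{9}
$$
with $G$ analytic.

The metric $k^2dr^2+r^2d\theta^2$ is flat, and its Laplacian gives $\Delta V=\mu(1+\cos\theta)/(k^2r)$. The curvature of the Jacobi metric is therefore
$$
-\frac{G_{ss}}{G}=\frac{\Delta V}{v^4}+\frac{2|\nabla V|^2}{v^6}=\frac{\mu(1+\cos a)}{ks}+O(1).
$$
Integrating once,
$$
1/G_s=k+\mu(1+\cos a)\,s+O(s^2). \tag{10}
$$

Let $b=G^2\,da/d\sigma$ be the momentum conjugate to $a$. Fix a small $\delta$, and let $\Sigma_-$ and $\Sigma_+$ be the incoming and outgoing sections at $s=\delta$, with coordinates $(a,b)$. The circle $b=0$ consists of the collision orbits in $\Sigma_-$ and of the ejection orbits in $\Sigma_+$. I call a transition from $\Sigma_-$ to $\Sigma_+$ inside $s\le\delta$ a *passage*. A transition from $\Sigma_+$ to $\Sigma_-$ near a returning orbit is a *flight*. A flight $(a,b)\mapsto(a',b')$ is analytic, and $b'da'-b\,da$ is the differential of its length.

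Consider a passage from $(a^-,b^-)$ to $(a^+,b^+)$ with $\beta=b^->0$ small, and put $\Lambda=\log(1/\beta)$. Define $\chi\in(0,\pi)$ by $ds/d\sigma=\cos\chi$. The geodesic equations become
$$
b=G\sin\chi,\qquad da=-\frac{d\chi}{G_s},\qquad d\log b=\frac{G_a}{G}\,da=O(s)\,d\chi . \tag{11}
$$
Write $\asymp$ when a ratio is bounded above and below. Equation (11) gives $b\asymp\beta$ and $s\asymp\beta/\sin\chi$. The angle $\chi$ decreases from $\chi_-$ near $\pi$ to $\chi_+$ near $0$, where $\sin\chi_\pm=b^\pm/G(\delta,a^\pm)$. Over this range
$$
\int s\,d\chi=O(\beta\Lambda),\qquad \int s^2d\chi=O(\delta\beta).
$$
Here and below, implied constants may depend on $\delta$, except when $\delta$ is displayed. Equations (10) and (11) now give, throughout the passage,
$$
b=\beta+O(\beta^2\Lambda),\qquad a=a^-+k(\pi-\chi)+O(\beta\Lambda),\qquad s=\frac{k\beta}{\sin\chi}+O(s^2+s\beta\Lambda). \tag{12}
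$$
Inserting these into $a^+-a^-=\int_{\chi_+}^{\chi_-}d\chi/G_s$ yields
$$
\begin{aligned}
a^+-a^-={}&k\pi-\frac{k\beta}{G(\delta,a^-)}-\frac{k\beta}{G(\delta,a^+)}\\
&+k\mu\beta\int_{\chi_+}^{\chi_-}\frac{1+\cos\big(a^-+k(\pi-\chi)\big)}{\sin\chi}\,d\chi+O(\delta\beta)+O(\beta^2\Lambda^2).
\end{aligned} \tag{13}
$$
Each end of the integral contributes a logarithm. Negative $b^-$ is handled by reflection. So, with $b=b^-$ and $\pm$ its sign, *a passage obeys*
$$
\begin{gathered}
a^+=a^-\pm k\pi+C_\pm(a^-)\,b\log\frac1{|b|}+O(b),\qquad b^+=b+O\Big(b^2\log\frac1{|b|}\Big),\\
C_\pm(a)=k\mu\,[\,2+\cos a+\cos(a\pm k\pi)\,].
\end{gathered} \tag{14}
$$
The term $\pm k\pi$ is the known deflection on the collision manifold [5, 6]. The logarithm is what drives (iii) and (v). Its coefficient is positive unless $k$ is an even integer and $a^-\equiv\pi\pmod{2\pi}$.

I also need the flights near the two radial orbits; compare [6]. Let $y$ be $r$ times the first-order deviation of $\theta$. Along the upward orbit Eq. (2) gives $\ddot y=0$. If this orbit reaches $s=\delta$ at time $t_\delta$, then $G(\delta,\pi)=t_\delta(1-kt_\delta)/k$.

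To first order, $a-\pi=ky/t$ and $b=(t\dot y-y)/k=-y(0)/k$ on the way out. Likewise $b'=y(2/k)/k$ on the way back. Since $y$ is linear in $t$, the linearized flight is
$$
a-\pi=-\frac{k^2b}{t_\delta}+\frac{k^3}{2}(b+b'),\qquad
a'-\pi=\frac{k^2b'}{t_\delta}-\frac{k^3}{2}(b+b'). \tag{15}
$$
In particular, the launch $a=\pi+\epsilon$ arrives with $b'=2\epsilon/k^3+o(\epsilon)$. I call a returning orbit *transversal* when, as here, $b'$ has nonzero derivative with respect to the launch angle.

For $\mu>1$ the downward orbit also returns. With time rescaled to $-1<\tau<1$, its deviation obeys
$$
(1-\tau^2)\,y''+\nu y=0,\qquad \nu=\frac{4\mu}{\mu-1}>4. \tag{16}
$$
By Sturm comparison with $\cos2\tau$, the even solution has simple zeros $\pm\tau_0$ with $0<\tau_0<1$. If the orbit is not transversal, some nonzero solution is regular and vanishes at both ends. Its derivative is then a bounded solution of Legendre's equation, which forces $\nu=n(n+1)$ for an integer $n$. For $\mu>3$ we have $4<\nu<6$, so the downward orbit is transversal.

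It remains to treat the case in which the logarithm disappears. Let $k$ be even, launch at $\pi+\epsilon$, and follow a fixed number of flights. Let $b_j$ be the value of $b$ at the $j$th arrival, with $b_0=0$. Inductively, all deviations from the upward orbit are $O(\epsilon)$, so replacing $a^\pm$ by $\pi$ on the right of Eq. (13) costs only $o(\epsilon)$. The integral there becomes
$$
\int_0^\pi\frac{1-\cos k\chi}{\sin\chi}\,d\chi=4h_k,\qquad h_k=1+\frac13+\dots+\frac1{k-1}.
$$
Up to $o(\epsilon)$, Eq. (13) therefore gives
$$
a^+-a^-\mp k\pi=\big[4k\mu h_k-2k^2/t_\delta-2k^3+O(\delta)\big]b_j .
$$
By Eq. (15) the same quantity equals $-2k^2b_j/t_\delta+\frac12k^3(b_{j-1}+2b_j+b_{j+1})$. Equating the two,
$$
b_{j+1}=\Big[\frac{8\mu h_k}{k^2}-6+O(\delta)\Big]b_j-b_{j-1}+o(\epsilon). \tag{17}
$$

The exact solution at $\mu=3$ provides a check. There $k=2$ and $8\mu h_k/k^2-6=0$, so Eq. (17) predicts a return after two flights. These are the two lobes of a heart launched almost vertically [1]. For $k\ge4$ the same coefficient is at least $8\cdot\frac{15}{16}\cdot\frac43-6=4$. With $\delta$ small, induction then gives $|b_{j+1}|\ge|b_j|>0$. So *for even $k\ge4$, a launch sufficiently near $\pi$, other than $\pi$ itself, does not return within a prescribed number of flights.*

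To prove (iii) I need a lemma which says that analytic flights cannot compensate for the logarithms of the passages.

*Let $A,B,D,R$ be analytic maps from a neighborhood of $0\in\mathbb R^n$ to $\mathbb R^N$, with $B(0)=0$, and suppose the one-form $B\cdot dD-R\cdot dA$ is closed. Suppose that along a sequence tending to $0$, for some $c>0$,*
$$
B\ne0,\qquad D\ne0,\qquad B\cdot D\ge c\,|B||D|,\qquad c\,|R|\le|B||D|. \tag{18}
$$
*Then $|D|\asymp|B|^\gamma$ along a subsequence, for some constant $\gamma$.*

For the proof, apply resolution of singularities, in the form stated in [11], to the function
$$
|B|^2\,|D|^2\,\big(|B|^2|D|^2+|R|^2\big).
$$
Lift the sequence and pass to a convergent subsequence. In coordinates $x$ centered at its limit, the three nonnegative factors are nonvanishing functions times monomials $x^{2p}$, $x^{2q}$ and $x^{2e}$. An analytic function bounded by a multiple of a monomial is divisible by that monomial. Hence $B=x^p\tilde B$ and $D=x^q\tilde D$ with $\tilde B(0),\tilde D(0)\neq0$, and $x^e$ divides both $R$ and $x^{p+q}$.

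The last inequality in (18) keeps $x^{p+q-e}$ away from zero along the sequence, so $e=p+q$. The preceding inequality gives $u=\tilde B(0)\cdot\tilde D(0)\ne0$. The one-form is therefore
$$
\sum_i f_i\,\frac{dx_i}{x_i},\qquad f_i=x^{p+q}\big(q_iu+O(x)\big).
$$
It is closed, so $x_j\partial_jf_i=x_i\partial_if_j$. Comparing coefficients of $x^{p+q}$ gives $(p_j+q_j)q_i=(p_i+q_i)q_j$, that is, $p_jq_i=p_iq_j$. Since $B(0)=0$ we have $p\ne0$. Thus $q=\gamma p$, and the lemma follows.

Now suppose that distinct launch angles, all returning within time $T$, converge to $a_*$. By continuous dependence the launch $a_*$ also returns, so the approximating orbits make a flight close to it. After passing to a subsequence, either they all collide at the end of this flight, or they all make a passage with the same sign of $b$. In the second case Eq. (14) shows that they emerge close to another ejection orbit, which must also return, and the argument repeats.

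Each limiting orbit takes time at least $2/k$, so the process stops. We obtain $N+1$ flights separated by $N$ passages, with data $(a_j^\pm,b_j^\pm)$. Let $C_j$ be the limit of the coefficient in Eq. (14) at the $j$th passage. I claim that $N=0$.

Suppose first that some $C_j$ vanishes. Then $k$ is even and both adjacent limiting orbits are the upward one. The neighboring passages then also occur at the angle $\pi$, and so the whole chain consists of upward orbits. Since $\mu\ne3$ we have $k\ge4$, and Eq. (17) has excluded this case.

Suppose next that $N\ge1$ and every $C_j$ is positive. Let the $N+1$ flights vary independently, requiring only that the first begin with $b=0$ and the last end with $b=0$. They form an analytic manifold of dimension $2N$. On it define vectors with components
$$
A_j=a_j^-,\qquad B_j=b_j^+,\qquad D_j=a_j^+-a_j^-\mp k\pi,\qquad R_j=b_j^--b_j^+ ,
$$
where the sign is the one used at the $j$th passage. The form
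$$
B\cdot dD-R\cdot dA=\sum_j\big(b_j^+da_j^+-b_j^-da_j^-\big)
$$
is minus the differential of the total length of the flights, so it is closed.

Our orbits give a convergent sequence in this manifold. Put $\Lambda=\log(1/|B|)$ and note that $B_j\log(1/|B_j|)=B_j\Lambda+O(|B|)$. Along the sequence, Eq. (14) then gives
$$
D_j=\Lambda\big(C_jB_j+o(|B|)\big),\qquad |R|=O(|B|^2\Lambda).
$$
Thus (18) holds, while $|D|\asymp|B|\log(1/|B|)$. This is comparable to no power of $|B|$, which contradicts the lemma. Hence $N=0$.

Consequently the analytic function $b'(a)$ of a single flight has zeros accumulating at $a_*$, and it vanishes identically near $a_*$. The lengths of these returning orbits are all equal, because their differential is $b'da'-b\,da=0$. Integrating Eq. (5) shows that the return time is three times the length. So all launches near $a_*$ return at the same time, which is at most $T$.

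The accumulation points of the launches returning within time $T$ therefore form an open and closed subset of the circle. This subset omits $\pi$, since the upward orbit is transversal, so it is empty. This proves (iii).

I turn to (iv), and take $\mu>1$, $\mu\neq3$. Identify mirror-image orbits, and record each nonradial crossing of the downward axis by its point in the bounded convex region
$$
\Omega=\{(r,w):\ r>0,\ \ w^2+2(\mu-1)r<1\}.
$$
Let $P$ send a crossing to the next such crossing. A crossing of the upward axis is always followed by a first swing, so $P$ is undefined only when a collision intervenes. Thus $P$ is an area-preserving homeomorphism from $\Omega\setminus\Gamma_-$ to $\Omega\setminus\Gamma_+$. Here $\Gamma_+$ is the curve traced by the ends of the first swings with $0<a<\pi$, and $\Gamma_-$ is its image under $w\to-w$. Both are connected and closed in $\Omega$.

Consider a first swing that closely follows the falling part of the upward orbit. It enters $\Sigma_-$ near $(\pi,0)$. It must have $b<0$, because it does not collide and $\theta$ decreases. By Eq. (12) it reaches $\theta=0$ with $\chi\to\pi-\pi/k$. Since $w=\cos\chi+O(s)$, the crossing satisfies
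$$
r\to0,\qquad w\to-\cos(\pi/k). \tag{19}
$$
Applied to launches with $a\to\pi$, this shows that $\Gamma_\pm$ lie in no compact subset of $\Omega$.

*The map $P$ has a fixed point.* For $1<\mu<3$, release the bob from rest at an angle $\theta_0\in(0,\pi)$, and follow the value of $w$ at the end of the first swing. As $\theta_0\to0$ it is negative, because the crossing approaches the zero $\tau_0>0$ of Eq. (16). As $\theta_0\to\pi$ it is positive by Eq. (19), since $1<k<2$.

For $\mu>3$, start instead at $\theta=\pi$ with $\dot r=0$, $L<0$ and $0<r<1/(2k^2)$. As $r\to1/(2k^2)$ the final $w$ is negative by Eq. (19), since $k>2$. As $r\to0$ the orbit is the second half of a passage, starting from $\chi\to\pi/2$. It crosses with $\chi\to\pi/2-\pi/k$, so $w\to\sin(\pi/k)>0$.

In both cases some intermediate start gives $w=0$. By reversibility the preceding crossing has the same $(r,w)$. This gives a fixed point $z$.

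Suppose now that only finitely many launches return. I derive a contradiction by an area count, modeled on the second-difference formulas for symbolic complexity [12]. Let $K_{m,n}$ be the component containing $z$ of the open set where $P^{-m}$ and $P^n$ are both defined. Since $P$ maps $K_{m,n}$ onto $K_{m+1,n-1}$, its area depends only on $m+n$. Call this area $\alpha_{m+n}$.

Each $K_{0,n}$ is simply connected. Indeed, a Jordan curve that misses $\Gamma_-$ cannot enclose any of it, because $\Gamma_-$ is connected and leaves every compact set. So $P$ maps the enclosed disc onto the disc enclosed by the image curve, and this argument can be applied $n$ times.

Apart from finitely many returning points, $\Gamma_+$ consists of finitely many arcs on which every $P^n$, $n\geq0$, is defined. Each arc lies either inside $K_{0,n}$ or outside it, and the sets $K_{0,n}$ decrease. The same holds for $\Gamma_-$ with time reversed. Hence, for all large $n$,
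$$
K_{0,n}\cap\Gamma_+\subset K_{0,n+1},\qquad K_{n,0}\cap\Gamma_-\subset K_{n+1,0}. \tag{20}
$$

A boundary point of $K_{1,n}$ inside $K_{0,n}$ lies on $\Gamma_+$, so it belongs to $K_{0,n+1}$. A boundary point of $K_{0,n+1}$ inside $K_{0,n}$ lies on $P^{-n}\Gamma_-$, so it belongs to $P^{-n}K_{n+1,0}=K_{1,n}$. The union $K_{1,n}\cup K_{0,n+1}$ is therefore open and closed in $K_{0,n}$, and equals it.

Since this union is simply connected, the Mayer–Vietoris sequence shows that $K_{1,n}\cap K_{0,n+1}$ is connected. The intersection is thus $K_{1,n+1}$. Taking areas,
$$
\alpha_n-2\alpha_{n+1}+\alpha_{n+2}=0\qquad\text{for all large }n. \tag{21}
$$

The sequence $\alpha_n$ is bounded, so it is eventually constant. For large $n$, then, $K_{n,n}$ is dense in both $K_{0,n}$ and $K_{n,0}$, and these two sets have the same closure $Y$ in $\Omega$. At a boundary point of $Y$ in $\Omega$, neither $P^n$ nor $P^{-n}$ is defined. Such a point lies on a returning orbit, so there are only finitely many. A finite set cannot disconnect $\Omega$, and hence $Y=\Omega$.

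But the domain of $P$ is the disjoint union of two open sets, the crossings that swing back and those that go over the top. The first is nonempty because of the two zeros $\pm\tau_0$ of Eq. (16). The second is nonempty because any nonradial orbit through $\theta=\pi$ reaches the downward axis in both time directions. The connected set $K_{0,n}$ lies in just one of them and cannot be dense. This contradiction proves (iv).

Finally, suppose $F$ is a nonconstant real-meromorphic constant of motion on the energy level. The level is a connected analytic manifold, so the restrictions $F_\pm(a,b)$ to $\Sigma_\pm$ are nonconstant meromorphic functions. They agree at the two ends of every passage.

Replacing $F$ by $1/F$ if necessary, assume that $F_+$ has no pole along $b=0$. Then, by Eq. (14), neither does $F_-$. Both are analytic at $(a,0)$ for all but finitely many $a$. Away from these exceptions, letting $b\to0^+$ in Eq. (14) gives
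$$
F_+(a+k\pi,0)+C_+(a)\,\partial_aF_+(a+k\pi,0)\;b\log\frac1b+O(b)=F_-(a,0)+O(b).
$$
The logarithmic term must vanish. Since $C_+(a)>0$ with at most one exception, $F_+(a,0)$ is constant. Subtracting that constant, we may assume that *$F$ is analytic and zero along all but finitely many ejection orbits.*

Choose a transversal returning orbit whose arrival angle $a_0$ has $C_+(a_0)>0$. The upward orbit serves unless $k$ is even. If $k$ is even then $\mu>3$, and the downward orbit serves. The neighboring ejection orbits meet $\Sigma_-$ in a curve $a=a_0+O(b)$. After the passage, those with $b>0$ meet $\Sigma_+$ in a curve along which $b\to0^+$ and
$$
X=a-a_0-k\pi=C_+(a_0)\,b\log\frac1b+O(b). \tag{22}
$$

Near the end of this curve write $F_+=f_1/f_2$, with $f_1,f_2$ analytic in $(X,b)$ and not identically zero. Then $f_1$ vanishes on the curve. Let $d$ be the degree of its lowest homogeneous part. Because $X/b\to\infty$, that part is at least a positive constant times $b^d$ in absolute value. The remainder is $O\big((b\log\frac1b)^{d+1}\big)$, which is smaller. So $f_1$ cannot vanish on the curve, and (v) is proved. (The strategy of making an analytic integral vanish on too large a set is classical [13].)

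Together with [1], these results give the full count. One launch angle returns when $\mu\le1$, and all return when $\mu=3$. At every other ratio a countable infinity return, none of them a teardrop or a heart, with return times tending to infinity. The arguments do not give closed formulas for those orbits, and they do not decide whether their launch angles are dense.

&nbsp;
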